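# Mean-Payoff Model Checking of Branching Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

A multi-type branching process generates a random infinite tree. Transition systems and Markov chains are special cases. We ask whether, almost surely, every branch of the tree satisfies a formula of LTL with mean-payoff assertions, a logic that constrains how often its own subformulas hold in the long run. Model checking this logic is decidable for transition systems and for Markov chains, and Skolem-hard for Markov decision processes. For branching processes, to our knowledge, no decision procedure was known. We prove that the problem is PSPACE-complete, as it is for plain LTL. Moreover, the satisfaction probability is a computable algebraic number, and deciding whether it is 0 is 2EXPTIME-complete. The algorithm uses unambiguous Büchi automata and the spectral radius of a parametric matrix.

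## 1 Introduction

Linear temporal logic (LTL) can require that failures eventually stop, but not that they occur in at most 5% of all steps. Requirements of the second kind are expressed by *mean-payoff assertions*, which bound the long-run average of a weight. Boker et al. [7] added such assertions to LTL as atomic propositions. Tomita et al. [22] let the weights depend on the truth of arbitrary subformulas. We write $\mathrm{LTL}^{mp}$ for this richer logic. Transition systems can be checked against it by means of nondeterministic automata with weights [22].

Probabilistic systems are harder to handle. The weight of a position may depend on the whole future, so the usual passage to deterministic automata is unavailable [13, 22]. For Markov chains, Forejt and Krčál [13] circumvent this with a law of large numbers: within a bottom component, each subformula holds with one fixed frequency. For Markov decision processes (MDPs), model checking is at least as hard as the Skolem problem [19].

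*Branching processes* (BPs) combine randomness with tree branching. They model, for instance, programs that spawn threads at random. The natural model-checking question is whether all branches of the random tree satisfy the specification. It has been answered for $\omega$-regular specifications [10, 15], but those results do not cover mean payoffs.

In this paper we settle the question for $\mathrm{LTL}^{mp}$. Our algorithm (1) handles the full logic, with any number of nested assertions, strict or non-strict, and with binary weights; (2) needs only polynomial space, which is optimal; and (3) covers transition systems and Markov chains as special cases.

To see what is new in this setting, consider the BP with types $\mathsf{ok}$ and $\mathsf{err}$ and, for both types $X$, the rules

$$X \xhookrightarrow{9/16} \mathsf{ok}\;\mathsf{ok}\qquad X \xhookrightarrow{3/16} \mathsf{ok}\;\mathsf{err}\qquad X \xhookrightarrow{3/16} \mathsf{err}\;\mathsf{ok}\qquad X \xhookrightarrow{1/16} \mathsf{err}\;\mathsf{err}. \tag{1}$$

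It generates a binary tree in which each non-root node is an error with probability $1/4$, independently. On any fixed branch, errors almost surely have frequency $1/4$. If the rules are read as a transition system, the frequency can be $1$. Over all branches of the random tree, the highest frequency is

$$\gamma^* = 0.8107\ldots,$$

a transcendental number (Appendix D). So this value comes neither from a linear program over cycles nor from a stationary distribution with rational entries. Nevertheless, we will see that comparing such values with rational thresholds is an algebraic problem.

We write $\mathbb P(\mathrm{LTL}^{mp})=1$ for the problem whether almost surely all branches satisfy a given formula. Our main result is that it is PSPACE-complete (Theorem 15). We also show that, on a given BP, every formula is almost surely equivalent to a regular co-safety property. This lets us compute satisfaction probabilities, and it shows that $\mathbb P(\mathrm{LTL}^{mp})=0$ is 2EXPTIME-complete (Theorem 16).

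**Remark 1.** The contrast with MDPs comes from what is being quantified. A scheduler must choose a child without seeing the subtrees below. In (1), a scheduler that sees the types of both children achieves error frequency at most $7/16$. A branch, on the other hand, is selected after the whole tree has been drawn. The existence of a branch with given averages is therefore a matter of counting, and no strategy has to be optimized.

**Related work.** Chen, Dräger and Kiefer [10] check BPs against deterministic parity automata. Kiefer, Semukhin and Widdershoven [15] obtain the PSPACE bound for LTL from unambiguous automata, which had earlier been applied to Markov chains [3, 11]. From [15] we use a decision procedure and a lower bound (Theorem 2), the unweighted version of the matrix in Section 3, and the scheme of running a parallel algorithm on the output of a polynomial-space transducer. Fixing the truth values of the assertions in advance, as we do in Section 6, is a device found in [7, 13].

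A BP with weights is a branching random walk. Exponential tilting and embedded Galton–Watson processes are the classical tools for such walks, due to Hammersley, Kingman and Biggins; see the survey [6]. Attia and Barral [2] describe the limit sets of averages for single-type vector-valued walks, including boundary cases. Lemmas 6 and 8 are analogues of these results. We prove them in full because our particles are runs of an automaton, and different runs on one branch share their randomness.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm and $\rho(M)$ for the spectral radius of a matrix $M$.

**Branching processes.** A BP $\mathcal B$ consists of a finite set $\Gamma$ of types, a start type $X_0$, and finitely many rules $X\xhookrightarrow{p}w$ with $X\in\Gamma$ and $w\in\Gamma^+$. The probabilities $p$ are positive rationals and sum to $1$ for each $X$. Let $m(X,Y)$ be the expected number of occurrences of $Y$ in the right-hand side of a random rule for $X$.

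**Trees.** An *$X$-tree* is grown from a root of type $X$. Each node independently picks a rule for its type and receives the listed children. A *$\mathcal B$-tree* is an $X_0$-tree. Given levels $0,\dots,n$, the subtrees rooted at level $n$ are independent, and each is distributed as a tree of its root's type. A *branch* is an infinite path from the root, and we read it as a word in $\Gamma^\omega$.

Events that assert the existence of a path with a Borel property are analytic. They are therefore measurable once the probability space is completed [14], which we assume.

**Linear-time properties.** Formulas $\varphi$ and terms $t$ of $\mathrm{LTL}^{mp}$ are given by

$$\varphi ::= \mathsf{true}\mid X\mid\neg\varphi\mid\varphi\wedge\varphi\mid\bigcirc\varphi\mid\varphi\,\mathsf U\,\varphi\mid \mathsf{MP}(t)\ge0\mid\mathsf{MP}(t)>0,\qquad t::=c_1\varphi_1+\dots+c_\ell\varphi_\ell,$$

where $X\in\Gamma$ and the $c_j$ are integers in binary. The LTL operators have their usual meaning. The value of $t$ at a position of a word is the sum of those $c_j$ for which $\varphi_j$ holds there. The value $\mathsf{MP}(t)$ is the limit inferior of the running averages of $t$. It does not depend on the starting position.

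The last two kinds of formula are called *assertions*. Rational thresholds and limits superior can be expressed using $\mathsf{true}$, negative coefficients and negation. In particular, the logic contains frequency LTL [13].

We write $\mathbb P_{\mathcal B}(\varphi)$ for the probability that all branches of a $\mathcal B$-tree satisfy $\varphi$. For $T\subseteq\Gamma$, the formula $\mathsf F\,T$ says that some type in $T$ occurs.

**Automata.** Let $(Q,\Gamma,\delta,Q_0,F)$ be a Büchi automaton. A run $q_0\xrightarrow{Y_0}q_1\xrightarrow{Y_1}\cdots$ is *accepting* if $q_0\in Q_0$ and it visits $F$ infinitely often. The automaton is *unambiguous* (a UBA) if no word has two accepting runs.

An *unambiguous mean-payoff automaton* (UMA) of dimension $k\ge1$ is a UBA together with

- weights $r:Q\times\Gamma\to\mathbb Z^k$,
- a partition $\{1,\dots,k\}=I\uplus J$, and
- relations $\rhd_1,\dots,\rhd_k\in\{\ge,>\}$.

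A run has averages $\bar r_n=\frac1n\sum_{j<n}r(q_j,Y_j)$. Its *limit set* is the set of their accumulation points, which is nonempty and compact. The UMA accepts a word if the word has an accepting run with

$$\liminf_n(\bar r_n)_i\rhd_i0\quad(i\in I),\qquad\limsup_n(\bar r_n)_j\rhd_j0\quad(j\in J).\tag{2}$$

**Problems.** The problems $\mathbb P(\mathrm{LTL}^{mp})=1$ and $\mathbb P(\mathrm{LTL}^{mp})=0$ ask, given $\mathcal B$ and $\varphi$, whether $\mathbb P_{\mathcal B}(\varphi)$ is $1$ or $0$, respectively. The problems $\mathbb P(\mathrm{coUMA})=1$ and $\mathbb P(\mathrm{coUMA})=0$ ask the same about the probability that a given UMA accepts no branch. Table 1 lists our results.

| | $=1$ | $=0$ |
|---|---|---|
| $\mathbb P(\mathrm{coUMA})$, fixed dimension, unary weights | in NC (Proposition 11) | |
| $\mathbb P(\mathrm{coUMA})$ | in PSPACE (Proposition 11) | in EXPTIME (Proposition 13) |
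| $\mathbb P(\mathrm{LTL}^{mp})$ | PSPACE-complete (Theorem 15) | 2EXPTIME-complete (Theorem 16) |

*Table 1. Overview of the results.*

We rely on two results about BPs.

**Theorem 2** ([15, Sections 5 and 6]). *(a) Given a BP and a UBA, one can decide in NC whether almost surely no branch is accepted. (b) For LTL formulas $\varphi$, deciding $\mathbb P_{\mathcal B}(\varphi)=0$ is 2EXPTIME-hard.*

**Theorem 3** ([10, Section 2], using [12]). *The probability $\mathbb P_{\mathcal B}(\mathsf F\,T)$ is a coordinate of the least nonnegative solution of a polynomial system over $\mathbb Q$, and hence algebraic. It can be compared with $0$ in polynomial time and with any rational in PSPACE. It can be approximated within $2^{-j}$ in time polynomial in $j$ and the size of $\mathcal B$.*

**Complexity classes.** NC is the class of problems solvable in polylogarithmic parallel time with polynomially many processors. Graph reachability and integer determinants [4] can be computed within these bounds. A uniform parallel algorithm with time $\tau$ and $2^{O(\tau)}$ processors can be simulated in space $\tau^{O(1)}$ [8]. We also need the following.

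**Theorem 4** (Renegar [20, Theorem 1.1]). *Consider first-order sentences over the reals with $\omega$ quantifier blocks, of sizes $n_1,\dots,n_\omega$. Suppose they involve $h$ polynomials of degree at most $d$, with integer coefficients of at most $L$ bits, where $h,d,L\ge2$. Such sentences can be decided in parallel time $\log L\cdot(2^\omega n_1\cdots n_\omega\log(hd))^{O(1)}$ with $L^2(hd)^{2^{O(\omega)}n_1\cdots n_\omega}$ processors, plus the cost of evaluating the Boolean combination of the atoms.*

**Matrices.** Let $M$ be an irreducible nonnegative matrix. By the Perron–Frobenius theorem [5], $\rho(M)$ is a positive simple eigenvalue. It has positive left and right eigenvectors $u$ and $v$, which we normalize by $u\cdot v=1$. Hence the sum of the entries of $M^n$ is $\Theta(\rho(M)^n)$. If $M$ depends smoothly on a parameter, then so does $\rho(M)$, with derivative $uM'v$.

## 3 Basic Results

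Throughout Sections 3–5 we fix a BP $\mathcal B$ and a UMA $\mathcal A$. In this section we split their product into components, and we bound the averages that can occur in each component.

### 3.1 Traces and Components

The *product graph* has the vertex set $Q\times\Gamma$. It has an edge $(q,X)\to(q',Y)$ if $(q,X,q')\in\delta$ and $m(X,Y)>0$. The vertex $(q,X)$ has *type* $X$. It is *initial* if $q\in Q_0$ and $X=X_0$, and *accepting* if $q\in F$.

A *trace* in a tree is a finite or infinite sequence $(z_0,s_0),(z_1,s_1),\dots$ such that $s_0s_1\cdots$ is a path in the product graph, each node $z_{i+1}$ is a child of $z_i$, and $z_i$ has the type of $s_i$. An *$s$-trace* starts with $(\text{root},s)$, in a tree of the type of $s$.

An infinite trace is *successful* if it visits accepting vertices infinitely often and its averages satisfy (2). Adding or removing a finite prefix does not affect success. The automaton $\mathcal A$ accepts some branch if and only if there is a successful $s$-trace with $s$ initial.

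For a path $\pi=s_0\cdots s_n$ with types $Y_0,\dots,Y_n$, put

$$r(\pi)=\sum_{i<n}r(s_i),\qquad m(\pi)=\prod_{i<n}m(Y_i,Y_{i+1}).$$

Then $m(\pi)>0$ is the expected number of $s_0$-traces that follow $\pi$.

By a *component* we mean a strongly connected component of the product graph that is reachable from an initial vertex and contains an edge and an accepting vertex.

**Lemma 5.** *Two paths in a component that have the same endpoints and the same sequence of types are equal.*

*Proof.* Prefix both paths with one path from an initial vertex. Extend both by one infinite path that visits an accepting vertex infinitely often. This gives two accepting runs on the same word, and they must coincide. ∎

### 3.2 The Spectrum of a Component

Let $S$ be a component and $\theta\in\mathbb R^k$. Define an $S\times S$ matrix by

$$M_S(\theta)_{s,s'}=\begin{cases}m(X,Y)\,e^{\theta\cdot r(s)}&\text{if }s=(q,X)\to s'=(q',Y)\text{ is an edge,}\\0&\text{otherwise,}\end{cases}$$

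and let $\Lambda_S(\theta)=\log\rho(M_S(\theta))$. The matrix is irreducible, and

$$(M_S(\theta)^n)_{s,s'}=\sum_\pi m(\pi)\,e^{\theta\cdot r(\pi)},\tag{3}$$

where $\pi$ ranges over the paths of length $n$ from $s$ to $s'$.

By (3), $\Lambda_S$ is a pointwise limit of convex functions, namely of $\frac1n\log$ of the entry sum of $M_S(\theta)^n$. So $\Lambda_S$ is convex. It is also differentiable, and in terms of the eigenvectors $u,v$ of $M_S(\theta)$ we have

$$\nabla\Lambda_S(\theta)=\sum_{s\in S}u_sv_s\,r(s).\tag{4}$$

The *spectrum* of $S$ is the closed convex set

$$C_S=\{\gamma\in\mathbb R^k\mid\theta\cdot\gamma\le\Lambda_S(\theta)\text{ for all }\theta\in\mathbb R^k\}.$$

If $\Lambda_S(0)<0$, it is empty. If $\Lambda_S(0)=0$, it equals $\{\nabla\Lambda_S(0)\}$. If $\Lambda_S(0)>0$, it contains $\nabla\Lambda_S(0)$.

**Lemma 6.** *In a tree of any type, almost surely every infinite trace that eventually stays in $S$ has its limit set in $C_S$.*

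*Proof.* Fix $s\in S$, $\theta\in\mathbb Q^k$ and a rational $\eta>0$. Consider the $s$-traces of length $n$ within $S$ whose path $\pi$ satisfies $\theta\cdot r(\pi)\ge n(\Lambda_S(\theta)+\eta)$. By (3), their expected number is $O(e^{-n\eta})$. By the Borel–Cantelli lemma, almost surely there are none for large $n$.

This holds simultaneously for all such $s,\theta,\eta$ and in all the countably many subtrees. So each point $\gamma$ in the limit set of a trace as in the statement satisfies $\theta\cdot\gamma\le\Lambda_S(\theta)$ for all rational $\theta$. Continuity extends this to all $\theta$. ∎

### 3.3 Live Components

Call $S$ *live* if, for some $s\in S$, there is with positive probability an $s$-trace within $S$ that visits accepting vertices infinitely often. Since $S$ is strongly connected, this then holds for every $s\in S$.

**Lemma 7.** *Whether a component is live can be decided in NC.*

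*Proof.* Pick $s\in S$. Turn $S$ into a Büchi automaton with initial state $s$ by labelling each edge with the type of its source. This automaton is unambiguous, because $\mathcal A$ is unambiguous and $s$ is reachable from an initial vertex. The component is live if and only if the automaton accepts, with positive probability, some branch of a tree of the type of $s$. Now apply Theorem 2(a). ∎

## 4 Attainable Averages

In this section we prove a converse of Lemma 6, and we deduce a characterization of the trees that have an accepted branch. The key lemma is the following.

**Lemma 8.** *Let $S$ be a component with $\Lambda_S(0)>0$, let $f\in S$ be accepting, and let $\gamma^1,\dots,\gamma^\ell\in C_S$. With positive probability there is an $f$-trace within $S$ that visits $f$ infinitely often and whose limit set contains $\gamma^1,\dots,\gamma^\ell$ and is contained in their convex hull.*

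The proof is in Appendix A. Two points deserve comment.

First, the lemma includes the boundary of $C_S$, which is needed for non-strict assertions. At a boundary point there may be too few traces with exactly the desired average to sustain a population. We therefore use a sequence of supercritical Galton–Watson processes with shrinking tolerances. Each runs until the population is large enough to survive the switch to the next.

Second, the matrix counts traces, whereas independence comes from distinct nodes. Lemma 5 identifies the two counts, and without unambiguity the statement fails. For example, take a Markov chain emitting fair bits, a two-state automaton with all transitions, and the current bit as the weight. Then $\Lambda_S(\theta)=\log(1+e^\theta)$ and $C_S=[0,1]$, but almost surely the only average is $1/2$.

We now turn to condition (2). For $K\subseteq\{1,\dots,k\}$ let

$$O_K=\{\gamma\in\mathbb R^k\mid\gamma_i\rhd_i0\text{ for all }i\in K\}.$$

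The *orthants* of $\mathcal A$ are the sets $O_{I\cup\{j\}}$ with $j\in J$. If $J=\emptyset$, the only orthant is $O_I$. The limits in (2) are the minima and maxima of coordinates over the limit set. Hence (2) holds if and only if the limit set is contained in the convex set $O_I$ and meets every orthant.

Call a component *dangerous* if it is live and its spectrum meets every orthant. Let $G$ be the set of vertices from which a dangerous component is reachable.

**Proposition 9.** *Almost surely, the following are equivalent for a $\mathcal B$-tree.*

1. *Some branch is accepted by $\mathcal A$.*
2. *For every $n$, some $s$-trace of length $n$ with $s$ initial ends in $G$.*

*Moreover, (1) has positive probability if and only if there is a dangerous component.*

*Proof.* Suppose that (1) holds. The successful trace eventually stays in a component $S$. A tree has only countably many subtrees, so almost surely $S$ is live. By Lemma 6, almost surely $C_S$ contains the limit set of the trace and therefore meets every orthant. So $S$ is dangerous, and the prefixes of the trace witness (2).

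For the converse, we first show that for each $s\in G$ a successful $s$-trace exists with positive probability. Any given finite path is followed by a trace with positive probability. So it suffices to treat an accepting vertex $s$ of a dangerous component $S$. Since $C_S\ne\emptyset$, we have $\Lambda_S(0)\ge0$.

- If $\Lambda_S(0)>0$, choose a point of $C_S$ in each orthant. These points lie in $O_I$, so Lemma 8 yields a successful trace.
- If $\Lambda_S(0)=0$, then $C_S$ is a single point, which lies in every orthant. Liveness gives, with positive probability, an $s$-trace within $S$ that visits accepting vertices infinitely often. By Lemma 6 it is almost surely successful.

If $G=\emptyset$, then (2) never holds. Otherwise let $p>0$ be the least of these probabilities over $s\in G$, and let $E$ be the event (1). On a tree satisfying (2), the conditional probability of $E$ given levels $0,\dots,n$ is at least $p$ for every $n$. By Lévy's zero–one law [24], this conditional probability converges almost surely to the indicator of $E$. So (2) almost surely implies (1).

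Finally, a dangerous component exists if and only if $G$ contains an initial vertex. The last claim follows. ∎

## 5 Unambiguous Mean-Payoff Automata

By Proposition 9 and Lemma 7, it remains to decide whether a spectrum meets an orthant. As example (1) shows, a spectrum can have transcendental extreme points. Convex duality lets us avoid them.

Fix a component $S$ and an orthant $O_K$. Let $P\subseteq K$ be the set of coordinates with a strict relation. For $x\in(0,\infty)^K$, write $M_S[x]$ for $M_S(\theta)$, where $\theta_i=\log x_i$ for $i\in K$ and $\theta_i=0$ otherwise. The entries of $M_S[x]$ are Laurent monomials in $x$ with rational coefficients.

Let $R$ be $2|Q|$ times the maximal length of a right-hand side in $\mathcal B$. Then $R\ge2$, and bounding row sums gives $R\ge2\rho(M_S(0))$.

**Lemma 10.** *The spectrum $C_S$ meets $O_K$ if and only if*

$$\exists\,\kappa>0\ \ \forall x\in[1,\infty)^K:\quad\rho(M_S[x])\ \ge\ \min\Big\{R,\ 1+\kappa\Big(\prod_{i\in P}x_i-1\Big)\Big\}.\tag{5}$$

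Without strict relations, (5) says that the spectral radius is at least $1$ for all $x\ge1$. With strict relations, duality asks for $\rho(M_S[x])\ge(\prod_{i\in P}x_i)^\varepsilon$ for some $\varepsilon>0$. That is not a first-order condition, because the exponent is unknown. The convexity of $\Lambda_S$ allows us to replace the power by the truncated linear function in (5). The proof is in Appendix B.1.

Sentence (5) involves polynomials of large degree, but only few variables. Theorem 4 is efficient in exactly this situation.

**Proposition 11.** *Let $N$ be the size of $\mathcal B$ and $\mathcal A$, and let $W\ge2$ bound the absolute values of the weights. The dangerous components can be computed in parallel time $(k\log(NW))^{O(1)}$ with $(NW)^{O(k)}$ processors, and hence in work space $(k\log(NW))^{O(1)}$. Thus $\mathbb P(\mathrm{coUMA})=1$ is in PSPACE, and it is in NC for fixed dimension and unary weights.*

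The proof is in Appendix B.2. The use of real algebra is hard to avoid, even without temporal operators. The *square-root-sum problem* asks, given positive integers $a_1,\dots,a_n,b$ in binary, whether $\sum_i\sqrt{a_i}\ge b$.

**Proposition 12.** *The square-root-sum problem reduces in polynomial time to the complement of $\mathbb P(\mathrm{coUMA})=1$. This holds even for one-state automata with weights in $\{-1,0,1\}$ and only non-strict limit-inferior constraints.*

The proof is in Appendix B.3. For transition systems, this special case is solvable in polynomial time by linear programming [23].

Proposition 9 also gives access to the probabilities themselves.

**Proposition 13.** *Given $\mathcal B$ and finitely many UMAs, one can compute in exponential time a BP $\mathcal B'$ and a set $T$ of its types with the following property: the probability that none of the UMAs accepts a branch of a $\mathcal B$-tree equals $\mathbb P_{\mathcal B'}(\mathsf F\,T)$. In particular, $\mathbb P(\mathrm{coUMA})=0$ is in EXPTIME.*

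*Proof.* Assume that the state sets are disjoint. Let $\delta$, $Q_0$ and $G$ denote the unions of the corresponding sets of the UMAs. By Proposition 11 we can compute $G$.

The types of $\mathcal B'$ are the pairs $(X,U)$, where $X\in\Gamma$ and $U$ is a set of states. The start type is $(X_0,\{q\in Q_0\mid(q,X_0)\in G\})$. The type $(X,U)$ has the rules of $X$, with each child $Y$ replaced by

$$\big(Y,\ \{q'\mid(q,X,q')\in\delta\text{ for some }q\in U,\text{ and }(q',Y)\in G\}\big).$$

Let $T$ consist of the types with $U=\emptyset$.

The set $G$ is closed under predecessors. So a node has $U\neq\emptyset$ exactly if some trace from an initial vertex at the root ends at that node in $G$. By König's lemma, some branch avoids $T$ if and only if condition (2) of Proposition 9 holds for one of the finitely many UMAs. This proves the equality. The final claim follows from Theorem 3. ∎

## 6 LTL with Mean-Payoff Assertions

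The standard tableau for LTL labels each position with the subformulas that hold there. Its accepting run is unique, so it can carry the weights of an assertion.

**Lemma 14.** *Let $\varphi$ be an $\mathrm{LTL}^{mp}$ formula with $k\ge1$ distinct assertions. There are UMAs $\mathcal A_\beta$ of dimension $k$, for $\beta\in\{0,1\}^k$, such that a word violates $\varphi$ if and only if some $\mathcal A_\beta$ accepts it. Their sizes and weights are at most exponential, and $\mathcal A_\beta$ can be output using polynomial work space.*

The proof is in Appendix C. We may assume $k\ge1$ by adding a trivially true assertion. Our main result follows.

**Theorem 15.** *The problem $\mathbb P(\mathrm{LTL}^{mp})=1$ is PSPACE-complete.*

*Proof.* A transition system is a BP with one rule per type, whose right-hand side lists all successors. So hardness follows from that of LTL model checking [21].

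For membership, Lemma 14 and Proposition 9 show that $\mathbb P_{\mathcal B}(\varphi)=1$ if and only if no $\mathcal A_\beta$ has a dangerous component. We go through all $\beta$ and run the algorithm of Proposition 11 on $\mathcal B$ and $\mathcal A_\beta$, recomputing bits of $\mathcal A_\beta$ whenever they are read. Since $k$, $\log N$ and $\log W$ are polynomial in the input, polynomial space suffices. ∎

**Theorem 16.** *The number $\mathbb P_{\mathcal B}(\varphi)$ is algebraic. It can be approximated within $2^{-j}$ in time doubly exponential in the input and polynomial in $j$, and it can be compared with a rational in 2EXPSPACE. The problem $\mathbb P(\mathrm{LTL}^{mp})=0$ is 2EXPTIME-complete.*

*Proof.* Apply Proposition 13 to the automata of Lemma 14, whose total size is exponential. This yields, in doubly exponential time, $\mathcal B'$ and $T$ with $\mathbb P_{\mathcal B}(\varphi)=\mathbb P_{\mathcal B'}(\mathsf F\,T)$. Theorem 3 gives algebraicity and the upper bounds. Theorem 2(b) gives the lower bound. ∎

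## 7 Conclusions

Adding mean-payoff assertions to LTL does not increase the complexity of either qualitative model-checking problem for BPs. Unambiguity makes a matrix of exponential size count nodes of the random tree. The tilted spectral radius of that matrix then determines which averages occur on branches. The extreme averages may be transcendental, yet every formula with rational thresholds has an algebraic satisfaction probability.

Two gaps remain. For $\mathbb P(\mathrm{coUMA})=1$ we have only a PSPACE upper bound, even with a single weight given in binary. We have also not determined the exact complexity of comparing $\mathbb P_{\mathcal B}(\varphi)$ with an arbitrary rational.

## References

1. K. B. Athreya and P. E. Ney. *Branching Processes*. Springer, 1972.
2. N. Attia and J. Barral. Hausdorff and packing spectra, large deviations, and free energy for branching random walks in $\mathbb R^d$. arXiv:1305.2034.
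3. C. Baier, S. Kiefer, J. Klein, S. Klüppelholz, D. Müller and J. Worrell. Markov chains and unambiguous Büchi automata. CAV 2016.
4. S. J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. *Inform. Process. Lett.* 18, 1984.
5. A. Berman and R. J. Plemmons. *Nonnegative Matrices in the Mathematical Sciences*. SIAM, 1994.
6. J. D. Biggins. Branching out. arXiv:1003.4715.
7. U. Boker, K. Chatterjee, T. A. Henzinger and O. Kupferman. Temporal specifications with accumulative values. LICS 2011.
8. A. Borodin. On relating time and space to size and depth. *SIAM J. Comput.* 6, 1977.
9. A. Baker. *Transcendental Number Theory*. Cambridge University Press, 1975.
10. T. Chen, K. Dräger and S. Kiefer. Model checking stochastic branching processes. MFCS 2012. arXiv:1206.1317.
11. J.-M. Couvreur, N. Saheb and G. Sutre. An optimal automata approach to LTL model checking of probabilistic systems. LPAR 2003.
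12. K. Etessami, A. Stewart and M. Yannakakis. Polynomial time algorithms for multi-type branching processes and stochastic context-free grammars. STOC 2012.
13. V. Forejt and J. Krčál. On frequency LTL in probabilistic systems. CONCUR 2015. arXiv:1501.05561.
14. A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
15. S. Kiefer, P. Semukhin and C. Widdershoven. Linear-time model checking branching processes. CONCUR 2021. arXiv:2107.01687.
16. M. Y. Vardi and P. Wolper. An automata-theoretic approach to automatic program verification. LICS 1986.
17. J. R. Norris. *Markov Chains*. Cambridge University Press, 1997.
18. R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.
19. J. Piribauer and C. Baier. On Skolem-hardness and saturation points in Markov decision processes. ICALP 2020. arXiv:2004.11441.
20. J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. *J. Symbolic Comput.* 13, 1992.
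21. A. P. Sistla and E. M. Clarke. The complexity of propositional linear temporal logics. *J. ACM* 32, 1985.
22. T. Tomita, S. Hiura, S. Hagihara and N. Yonezaki. A temporal logic with mean-payoff constraints. ICFEM 2012.
23. Y. Velner, K. Chatterjee, L. Doyen, T. A. Henzinger, A. Rabinovich and J.-F. Raskin. The complexity of multi-mean-payoff and multi-energy games. *Inform. and Comput.* 241, 2015.
24. D. Williams. *Probability with Martingales*. Cambridge University Press, 1991.

## Appendix A. Proof of Lemma 8

We drop the subscript $S$. A *$(\gamma,\varepsilon)$-block* of length $n$ is a path $\pi$ of length $n$ from $f$ to $f$ with $|r(\pi)/n-\gamma|\le\varepsilon$.

**Lemma 17.** *Let $\Lambda(0)>0$, $\gamma\in C$ and $\varepsilon>0$. There is $n\ge1$ such that $\sum_\pi m(\pi)>1$, where $\pi$ ranges over the $(\gamma,\varepsilon)$-blocks of length $n$.*

*Proof.* Let $\eta=\varepsilon/2$ and

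$$g(\theta)=\Lambda(\theta)-\theta\cdot\gamma+\eta|\theta|.$$

Since $\gamma\in C$, we have $g(\theta)\ge\eta|\theta|$. Also $g(0)=\Lambda(0)>0$. So $g$ attains its minimum at some $\theta^*$, and $g(\theta^*)>0$.

Put $\gamma'=\nabla\Lambda(\theta^*)$. If $\theta^*\ne0$, optimality gives $\gamma'=\gamma-\eta\,\theta^*/|\theta^*|$. If $\theta^*=0$, it gives $(\gamma'-\gamma)\cdot h+\eta|h|\ge0$ for all $h$. In both cases

$$|\gamma'-\gamma|\le\eta\qquad\text{and}\qquad\Lambda(\theta^*)-\theta^*\cdot\gamma'=g(\theta^*).$$

Let $u,v$ be the eigenvectors of $M(\theta^*)$. Consider the Markov chain on $S$ with transition probabilities

$$\Pi_{s,s'}=e^{-\Lambda(\theta^*)}M(\theta^*)_{s,s'}\,v_{s'}/v_s.$$

It is irreducible and has stationary distribution $(u_sv_s)_s$. By (4), its stationary mean weight is $\gamma'$. A path $\pi$ of length $n$ from $f$ to $f$ has probability

$$\Pi(\pi)=m(\pi)\,e^{\theta^*\cdot r(\pi)-n\Lambda(\theta^*)}.$$

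Choose $\xi\in(0,\eta]$ with $\xi|\theta^*|<g(\theta^*)$, and start the chain in $f$. By the ergodic theorem, the probability that its average after $n$ steps is within $\xi$ of $\gamma'$ tends to $1$. Along the multiples $n$ of the period, the probability of being in $f$ tends to a positive limit [17]. So there is $c>0$ such that, for all large such $n$, the $(\gamma',\xi)$-blocks of length $n$ have total probability at least $c$.

Each of these is a $(\gamma,\varepsilon)$-block and satisfies

$$m(\pi)\ge\Pi(\pi)\,e^{n(g(\theta^*)-\xi|\theta^*|)}.$$

Hence the sum in the statement tends to infinity along these $n$. ∎

*Proof of Lemma 8.* Let $\gamma_1,\gamma_2,\dots$ run through $\gamma^1,\dots,\gamma^\ell$ cyclically. Let $n_j$ be the length that Lemma 17 provides for $\gamma_j$ and $\varepsilon=1/j$.

*Embedded processes.* Let $z$ be a node of the type of $f$. A *$j$-successor* of $z$ is a node $z'$ such that some trace from $(z,f)$ to $(z',f)$ follows a $(\gamma_j,1/j)$-block of length $n_j$. By Lemma 5, there is at most one such trace for each $z'$. So the expected number of $j$-successors is the sum in Lemma 17, which exceeds $1$.

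The $j$-successors are distinct nodes on one level and have the type of $f$. They are determined by the tree down to that level. Therefore, iterating the $j$-successor relation gives a supercritical Galton–Watson process with bounded offspring. Its extinction probability $e_j$ is less than $1$, and on survival its population almost surely tends to infinity [1, Chapter I].

*Phases.* For $j\ge2$ choose $N_j\ge1$ with $e_j^{N_j}\le2^{-j-1}$. Starting from the root, we run the first process for $T_1$ generations. From the resulting individuals we run the second for $T_2$ generations, and so on. Phase $j$ ends at level $L_j=\sum_{i\le j}T_in_i$, where $L_0=0$. We choose $T_1,T_2,\dots$ in turn, so large that:

- phase $1$ ends with at least $N_2$ individuals with positive probability;
- for $j\ge2$, if phase $j$ starts with at least $N_j$ individuals, then it ends with at least $N_{j+1}$ with probability at least $1-2^{-j}$;
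- $L_j\ge j\,(L_{j-1}+n_{j+1})$.

Since $\prod_{j\ge2}(1-2^{-j})>0$, the population survives all phases with positive probability. In that case König's lemma gives an infinite line of descent. Concatenating its blocks gives an $f$-trace within $S$ that visits $f$ infinitely often.

*The limit set.* Let $H$ be the convex hull of $\gamma^1,\dots,\gamma^\ell$. Let $b$ bound the norms of these points and of all weights. The earlier phases make up at most a $1/j$ fraction of the first $L_j$ steps, so

$$|\bar r_{L_j}-\gamma_j|\le(2b+1)/j.$$

Hence every $\gamma^i$ is an accumulation point.

Now let $L_j\le n<L_{j+1}$, and let $n'\le n$ be the last block boundary. Then $n-n'<n_{j+1}\le n/j$, so $|\bar r_n-\bar r_{n'}|\le2b/j$. The average $\bar r_{n'}$ is a convex combination of block averages. Those from phases before $j$ have total weight at most $1/j$ and are within $2b$ of $H$. The others are within $1/j$ of $H$. So $\bar r_n$ is within $(4b+1)/j$ of $H$, and the limit set is contained in $H$. ∎

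## Appendix B. Proofs for Section 5

### B.1 Proof of Lemma 10

We drop the subscript $S$. Let $\Theta$ be the set of $\theta\ge0$ with $\theta_i=0$ for $i\notin K$, and let $t(\theta)=\sum_{i\in P}\theta_i$. We show that both conditions of the lemma are equivalent to

$$\exists\,\varepsilon\in(0,1]\ \ \forall\theta\in\Theta:\quad\Lambda(\theta)\ge\varepsilon\,t(\theta).\tag{6}$$

*If $C$ meets $O_K$, then (6) holds.* Let $\gamma\in C\cap O_K$, and choose $\varepsilon\in(0,1]$ with $\gamma_i\ge\varepsilon$ for all $i\in P$. Then $\Lambda(\theta)\ge\theta\cdot\gamma\ge\varepsilon t(\theta)$ on $\Theta$.

*If (6) holds, then $C$ meets $O_K$.* The open convex set $\{(\theta,y)\mid y>\Lambda(\theta)\}$ is disjoint from the convex set $\{(\theta,\varepsilon t(\theta))\mid\theta\in\Theta\}$. So a hyperplane separates them [18, Section 11]. It is not vertical, because $\Lambda$ is finite everywhere. Thus there are $\gamma$ and $c$ with

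$$\Lambda(\theta)\ge\theta\cdot\gamma+c\quad(\theta\in\mathbb R^k),\qquad\theta\cdot\gamma+c\ge\varepsilon t(\theta)\quad(\theta\in\Theta).$$

Taking $\theta=0$ in the second inequality gives $c\ge0$, so $\gamma\in C$. Letting $\theta$ tend to infinity along the $i$th axis gives $\gamma_i\ge\varepsilon$ for $i\in P$ and $\gamma_i\ge0$ for $i\in K\setminus P$. So $\gamma\in O_K$.

*Condition (6) implies (5).* Write $y=\prod_{i\in P}x_i=e^{t(\theta)}$. Then $\rho(M[x])\ge y^\varepsilon$. Put $y_0=R^{1/\varepsilon}$ and $\kappa=(R-1)/(y_0-1)$. On $[1,y_0]$, concavity gives $y^\varepsilon\ge1+\kappa(y-1)$. For $y\ge y_0$ we have $y^\varepsilon\ge R$.

*Condition (5) implies (6).* Taking $x=(1,\dots,1)$ gives $\Lambda(0)\ge0$. Put $t_0=\log(1+(R-1)/\kappa)>0$. Let $\theta\in\Theta$ and $t=t(\theta)$.

If $t\le t_0$, then

$$\Lambda(\theta)\ge\log(1+\kappa(e^t-1))\ge\log(1+\kappa t)\ge\frac t{t_0}\log(1+\kappa t_0).$$

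If $t>t_0$, let $\theta'=(t_0/t)\theta$. By (5) and the choice of $R$ we have $\Lambda(\theta')\ge\log R\ge\Lambda(0)+\log2$. Convexity gives

$$\Lambda(\theta)\ge\Lambda(0)+\frac t{t_0}\big(\Lambda(\theta')-\Lambda(0)\big)\ge\frac t{t_0}\log2.$$

So (6) holds for sufficiently small $\varepsilon$. ∎

### B.2 Proof of Proposition 11

The components are computed by graph reachability, and liveness by Lemma 7. Both steps are in NC. It remains to decide (5), in parallel for each component $S$ and each of the at most $k$ orthants $O_K$.

Let $D$ be a common denominator of the numbers $m(X,Y)$. With $\mathrm{Id}$ the identity matrix, define

$$\chi(\lambda,x)=\det\Big(D\prod_{i\in K}x_i^W\cdot\big(\lambda\,\mathrm{Id}-M_S[x]\big)\Big).$$

This is an integer polynomial in at most $k+1$ variables. Its degree is at most $d=|S|(2kW+1)$, and its coefficients have at most $L=N^{O(1)}$ bits.

To compute $\chi$, substitute $2^{(L+2)(d+1)^j}$ for the $j$th variable, for $j=0,1,\dots$. Evaluate the resulting integer determinant, and read off the coefficients as its signed digits in base $2^{L+2}$. All integers involved have $(NW)^{O(k)}$ bits, so this can be done within the stated bounds.

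The spectral radius of a nonnegative matrix is its largest real eigenvalue. Hence (5) is equivalent to

$$\exists\kappa\,\forall x\,\exists\lambda:\ \ \kappa>0\ \wedge\ \Big(\bigwedge_{i\in K}x_i\ge1\ \rightarrow\ \chi(\lambda,x)=0\ \wedge\ \Big(\lambda\ge R\ \vee\ \lambda\ge1+\kappa\big(\textstyle\prod_{i\in P}x_i-1\big)\Big)\Big).$$

This sentence has three blocks, of sizes $1$, $|K|\le k$ and $1$, and at most $k+4$ polynomials. Theorem 4 decides it in parallel time $(k\log(NW))^{O(1)}$ with $(NW)^{O(k)}$ processors. The claims about $\mathbb P(\mathrm{coUMA})=1$ follow from Proposition 9. ∎

### B.3 Proof of Proposition 12

We may assume that $a_i<b^2$ for all $i$ and that some $a_i$ is not a square, since otherwise the answer is easy to compute. Put

$$\sigma_i=\lfloor\sqrt{a_i}\rfloor,\qquad\mu_i=\frac{\sigma_i}{2b},\qquad\nu_i=\frac{a_i}{2b\sigma_i}.$$

Then $0<\mu_i\le\nu_i\le1$ and $\mu_i\le\frac12$. Moreover, $\mu_i<\nu_i$ for some $i$.

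The types are $X_i^+$ and $X_i^-$ for $1\le i\le n$, together with a type $Z$ whose only rule is $Z\xhookrightarrow{1}Z$. The start type is $X_1^+$. Each type other than $Z$ produces

- $2n$ children of type $X_i^+$ with probability $\mu_i/(2n)$, for each $i$;
- $2n$ children of type $X_i^-$ with probability $\nu_i/(2n)$, for each $i$;
- one child of type $Z$ with the remaining probability, which is at least $1/4$.

The automaton has a single state, which is initial and accepting and loops on every type. It has dimension $n+1$. For $i\le n$, coordinate $i$ has weight $\pm1$ on $X_i^\pm$. Coordinate $n+1$ has weight $-1$ on $Z$. All other weights are $0$. Every coordinate is required to have limit inferior at least $0$.

The component of $Z$ has spectrum $\{(0,\dots,0,-1)\}$ and is not dangerous. The remaining vertices form a component $S$. The matrix $M_S[x]$ has rank one, so

$$\rho(M_S[x])=\sum_i(\mu_ix_i+\nu_i/x_i).$$

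The minimum over $x\ge1$ is attained at $x_i=\sqrt{\nu_i/\mu_i}$ and equals $\sum_i\sqrt{a_i}/b$. By Lemma 10, $C_S$ meets the orthant if and only if $\sum_i\sqrt{a_i}\ge b$.

In that case $\rho(M_S(0))>1$, because $\mu_i<\nu_i$ for some $i$. So $S$ is live by Lemma 8. By Proposition 9, some branch is accepted with positive probability if and only if $\sum_i\sqrt{a_i}\ge b$. ∎

## Appendix C. Proof of Lemma 14

Let $\alpha_i=(\mathsf{MP}(t_i)\succ_i0)$, for $1\le i\le k$, be the assertions of $\varphi$, where $\succ_i$ is $\ge$ or $>$. For a subformula $\psi$, obtain the LTL formula $\psi^\beta$ by replacing each outermost assertion $\alpha_i$ in $\psi$ with the truth value $\beta_i$. Obtain $t_i^\beta$ by applying this replacement to the formulas in $t_i$.

Say that $\beta$ *fits* a word $w$ if, for every $i$, we have $\beta_i=1$ exactly when $\mathsf{MP}(t_i^\beta)\succ_i0$ holds on $w$. An assertion has the same truth value at all positions of $w$. By induction on the nesting depth, exactly one $\beta$ fits $w$, namely the vector of the true values of the assertions. So $w$ violates $\varphi$ if and only if some $\beta$ fits $w$ and $w$ violates $\varphi^\beta$.

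Fix $\beta$. Let $\Phi$ be the set of subformulas of $\varphi^\beta$ and of the formulas in the terms $t_i^\beta$. We use the standard tableau [11, 16]. Its states are the subsets $q\subseteq\Phi$ that are consistent with $\mathsf{true}$, $\neg$ and $\wedge$. There is a transition $q\xrightarrow{X}q'$ if the following hold for all formulas in $\Phi$:

- a type $Y$ is in $q$ if and only if $Y=X$;
- $\bigcirc\psi\in q$ if and only if $\psi\in q'$;
- $\psi_1\mathsf U\psi_2\in q$ if and only if $\psi_2\in q$, or $\psi_1\in q$ and $\psi_1\mathsf U\psi_2\in q'$.

For each $\psi_1\mathsf U\psi_2\in\Phi$, we require infinitely many states that contain $\psi_2$ or do not contain $\psi_1\mathsf U\psi_2$. By structural induction, each word has exactly one run that meets all these requirements. Its $j$th state is the set of formulas in $\Phi$ that hold at position $j$.

A deterministic counter cycling through the requirements turns them into a single Büchi condition, without creating additional accepting runs. As initial states we take those that do not contain $\varphi^\beta$, with the counter at its start value. This gives a UBA for the words that violate $\varphi^\beta$.

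Finally we define the weights. Let $t_i^\beta(q)$ be the sum of the coefficients of those formulas in $t_i^\beta$ that belong to $q$.

- If $\beta_i=1$, put $i\in I$ and $r_i(q,X)=t_i^\beta(q)$, and let $\rhd_i$ be $\succ_i$.
- If $\beta_i=0$, put $i\in J$ and $r_i(q,X)=-t_i^\beta(q)$. Let $\rhd_i$ be $>$ if $\succ_i$ is $\ge$, and $\ge$ otherwise.

The accepting run on $w$ satisfies (2) if and only if $\beta$ fits $w$. States have descriptions of polynomial length, and transitions and weights can be computed from these descriptions in polynomial time. The bounds in the lemma follow. ∎

## Appendix D. The Example from the Introduction

For the BP (1), take the one-state automaton with weight $1$ on $\mathsf{err}$ and $0$ on $\mathsf{ok}$. There is one component, and $\Lambda(\theta)=\log((3+e^\theta)/2)$. For $0<\gamma<1$ we have

$$\min_\theta\big(\Lambda(\theta)-\theta\gamma\big)=\log2-\gamma\log(4\gamma)-(1-\gamma)\log\frac{4(1-\gamma)}3.$$

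So the spectrum is $[0,\gamma^*]$, where $\gamma^*$ is the unique zero of this expression in $(1/4,1)$.

Let $a/b$ be rational with $b>0$. Apply Proposition 9 with the weights $b-a$ on $\mathsf{err}$ and $-a$ on $\mathsf{ok}$, and a strict limit-superior constraint. It shows that the formula $\mathsf{MP}(a\cdot\mathsf{true}-b\cdot\mathsf{err})\ge0$ has probability $1$ if $a/b\ge\gamma^*$, and probability $0$ otherwise.

The defining equation of $\gamma^*$ can be written as

$$\Big(\frac{3\gamma}{1-\gamma}\Big)^{\gamma}=\frac3{2(1-\gamma)}.$$

At $\gamma^*$ the base exceeds $1$. So the Gelfond–Schneider theorem [9] rules out that $\gamma^*$ is algebraic and irrational.

If $\gamma^*=a/b$ in lowest terms, then $2^ba^a(b-a)^{b-a}=3^{b-a}b^b$. As $b$ is coprime to $a$ and $b-a$, it follows that $b^b$ divides $2^b$. Hence $b=2$ and $a=1$, which gives $4=12$, a contradiction. So $\gamma^*$ is transcendental.
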